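\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\ord}{\operatorname{ord}}

\title{Sums of three powers of polynomials in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every polynomial over an algebraically closed field of characteristic $p$ is a sum of three $k$-th powers if and only if $k$ divides $p^n+1$ for some $n$. This is proved for all $k\geq 60$ in every positive characteristic, and for all $k\geq 6$ when $p>60$.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic $p>0$ and $K=F(t)$. For a power $q$ of $p$ we write $K^q$ for the subfield of $q$-th powers. The order of a function or a differential at a point $P\in\PP^1(F)$ is denoted by $\ord_P$, and the degree of $z\in K$ is its number of poles, counted with multiplicity.

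Let $k$ be a positive integer prime to $p$. Waring's problem for $F[t]$ asks for the least number $v(p,k)$ such that every polynomial is a sum of that many $k$-th powers of polynomials. (If $p$ divides $k$, no such number exists.) Since any polynomial can be substituted for $t$, this is the least $s$ for which
$$
t=f_1^k+\cdots+f_s^k
$$
has a solution in $F[t]$, with no restriction on the degrees of the $f_i$.

In characteristic zero, Newman and Slater \cite{NS79} showed by a Wronskian argument that at least $\sqrt k$ summands are necessary. In characteristic $p$, where the problem goes back to Paley \cite{P33}, the Wronskian may vanish identically, and far fewer summands can be enough \cite[Theorem 2]{Va92}:

\begin{thm}[Vaserstein]\label{vas}
If $k_0,\ldots,k_n$ are the digits of $k$ in base $p$, then $v(p,k)\leq\prod_i(k_i+1)-1$.
\end{thm}

Other upper bounds have been given by Liu and Wooley \cite{LW07} over finite fields, and by Dutter and Love \cite{DL16} in terms of the sum of the digits of $k$.

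As in the theory of Gauss sums, we call $k$ \emph{semiprimitive} if it divides $p^n+1$ for some $n\geq 0$. For $k\geq 4$ these are exactly the degrees for which the Fermat surface is supersingular, and also those for which it is unirational \cite{SK79}. Two summands never suffice for $k\geq 3$, so Theorem \ref{vas}, applied to $p^n+1$, gives $v(p,k)=3$ for every semiprimitive $k\geq 3$. See \cite{C10} for the exponents $2^n+1$ over finite fields. The question is whether any other exponents attain this minimal value. The closest earlier work is that of Voloch \cite{Vo16}, who studied the case of three summands by differential methods. As far as we know, the exponents with $v(p,k)=3$ had not been determined, even up to a finite set, in any positive characteristic.

Our main result, Theorem \ref{main}, is that
$$
v(p,k)=3\quad\Longleftrightarrow\quad k\text{ is semiprimitive}
$$
whenever $k\geq 6$ and $\max(p,k)\geq 60$. As a consequence we obtain infinite families of exponents with $v(p,k)=4$. Some lower bound on $k$ is needed, since $\sum_{\zeta^3=1}\zeta(t+\zeta)^3=9t$ shows that $v(p,3)=3$ for all $p\neq 3$. We do not decide the cases $k=4,5$, nor the finitely many pairs with $p<60$ and $6\leq k<60$.

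We first replace a given representation of $t$ by one in which no quotient of two terms is a $p$-th power. The theory of St\"ohr and Voloch \cite{SV86} then shows that the three summands are linearly dependent over $K^q$ for some $q>k/3$. This relation between orders and linear dependence is due to Garcia and Voloch \cite{GV87}. Next, we write the multiplicity of every zero of a summand as $qc+r$ with $0\leq r<q$. The remainders $r$ are controlled by logarithmic derivatives, and the quotients $c$ by the coefficients of the linear relation. Roughly speaking, many zeros must have $r=1$ and many must have $c=1$. No zero can have both unless $k$ divides $q+1$, and comparing the estimates gives the theorem.

\section{Reduced representations}

From now until the end of the proof of Theorem \ref{main}, we fix an integer $k\geq 6$ prime to $p$, and make the following assumption:

\begin{center}
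($\ast$) \emph{$k$ is not semiprimitive, and $t$ is a sum of three $k$-th powers in $F[t]$.}
\end{center}

The aim of this section is to put the representation in a convenient form. If $z\in K\setminus K^p$, with ramification indices $i_P$, the Riemann-Hurwitz formula gives $\sum_P(i_P-1)\leq 2\deg z-2$. In particular we have the $abc$ inequality of Mason and Stothers
\begin{equation}\label{abc}
\deg z\leq \#z^{-1}\{0,1,\infty\}-2.
\end{equation}

\begin{lemma}\label{basic}
Let $u_1,u_2,u_3$ be $k$-th powers in $K$ with $u_1+u_2+u_3=t$.
\begin{enumerate}
\item The $u_i$ are linearly independent over $F$.
\item If $u_3$ is a polynomial and $u_2/t\notin K^p$, then $u_1/u_3\notin K^p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Otherwise $t=f^k+g^k$ for some $f,g\in K$, because all constants are $k$-th powers. As $t$ is not a $k$-th power, $fg\neq 0$ and $f/g$ is non-constant. Write $f/g=x^{p^n}$ with $x\notin K^p$, and let $d=\deg x$. Since $(1+x^k)^{p^n}=t/g^k$, the zeros of $1+x^k$ other than $0,\infty$ have order divisible by $k$. Then \eqref{abc} for $-x^k$ gives $kd\leq d+d+(d+2)-2$, which is false.

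(2) Suppose that $u_1/u_3=y^p$, and let $z=u_2/t$, so that
$$
1-z=\frac{u_1+u_3}{t}=\frac{u_3(1+y)^p}{t}.
$$
Let $P\neq 0,\infty$. If $P$ is a zero or a pole of $z$, its multiplicity is at least $k$. If $P$ is a zero of $1-z$, its multiplicity is at least $2$: it is at least $p$ when $y(P)=-1$, and otherwise it equals $\min(\ord_Pu_1,\ord_Pu_3)$, a multiple of $k$. Now \eqref{abc} gives $\deg z\leq(\frac 2k+\frac 12)\deg z$, a contradiction.
\end{proof}

\begin{prop}\label{reduced}
There are $k$-th powers $u_1,u_2,u_3\in K^\times$ with $u_1+u_2+u_3=t$ such that
\begin{enumerate}
\item no quotient of two of the four functions $u_1,u_2,u_3,t$ lies in $K^p$;
\item if $P\neq 0,\infty$ is a pole of some $u_i$, then $\ord_Pu_j=0$ for some $j\in\{1,2,3\}$.
\end{enumerate}
\end{prop}

\begin{proof}
Start with a representation $u_i=f_i^k$ by polynomials. If no $u_i/t$ lies in $K^p$, we are done by Lemma \ref{basic}. So assume that
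$$
u_3=tA^Q,\qquad u_1+u_2=t(1-A)^Q,
$$
where $Q>1$ is a power of $p$. Since $u_3/t$ is non-constant, we can take $A\notin K^p$. The order of $u_3$ at $0$ is non-negative, divisible by $k$ and congruent to $1$ modulo $p$, so it is at least $k$. Hence $A$ is a polynomial and $A(0)=0$. Then $u_1+u_2$ has a simple zero at $0$, so neither $u_1$ nor $u_2$ vanishes there. Let $x=f_1/f_2$. The function
$$
1+x^k=t(1-A)^Q/u_2
$$
has a simple zero at $0$, and therefore $x\notin K^p$.

We claim that $Q\equiv 1\pmod k$. Suppose not, and put $d=\deg x$, $\mu_P=\ord_P(1+x^k)$ and $\nu_P=\ord_P(1-A)$. For $P\neq 0,\infty$ we have $\mu_P\equiv Q\nu_P\pmod k$. The negative $\mu_P$ are multiples of $k$. The positive ones are ramification indices of $x$, so
$$
\sum_{\mu_P>0}\mu_P=kd,\qquad\sum_{\mu_P>0}(\mu_P-1)\leq 2d-2.
$$
Let $n_1$ and $n_2$ be the numbers of simple and of multiple zeros of $1-A$. If $\nu_P=1$ then $\mu_P\not\equiv 0,1\pmod k$, so $\mu_P\geq 2$. Thus $n_1\leq 2d-2$. On the other hand, at least $kd-2(2d-2)\geq 2d+4$ points have $\mu_P=1$, and those different from $0,\infty$ have $\nu_P\geq 2$. So $n_2\geq n_1$, and
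$$
n_1+n_2\leq\tfrac 23(n_1+2n_2)\leq\tfrac 23\deg A.
$$
The zeros of $A$ other than $0$ have order divisible by $k$. By \eqref{abc} we get $\deg A\leq(\frac 1k+\frac 23)\deg A$, which is impossible. This proves the claim.

It follows that
$$
u_1'=\frac{u_1}{(1-A)^{Q-1}},\qquad u_2'=\frac{u_2}{(1-A)^{Q-1}},\qquad u_3'=\frac{u_3}{A^{Q-1}}=tA
$$
are $k$-th powers, and their sum is $t$. At a finite pole $P$ of one of them we have $A(P)=1$, so $P\neq 0$ and $\ord_Pu_3'=0$. This is (2). As for (1), the quotients $u_3'/t=A$ and $u_1'/u_2'=x^k$ are not in $K^p$, and neither are $u_1'/t$ and $u_2'/t$, which have a simple pole at $0$. Since $u_3'$ is a polynomial, Lemma \ref{basic}(2) takes care of $u_1'/u_3'$ and $u_2'/u_3'$.
\end{proof}

We fix $u_1,u_2,u_3$ as in the proposition and set $u_4=-t$, so that $u_1+u_2+u_3+u_4=0$. For every point $P$ let
$$
m_i(P)=\ord_Pu_i-\min_{1\leq j\leq 4}\ord_Pu_j.
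$$
The sum $D=\sum_Pm_i(P)$ is positive and independent of $i$.

\begin{rmk}\label{easy}
The minimum above is attained at least twice, and hence at some index $j\leq 3$. Together with Proposition \ref{reduced}(2), this gives:
\begin{itemize}
\item At most two of the four numbers $m_i(P)$ are non-zero.
\item $m_1(P)$, $m_2(P)$ and $m_3(P)$ are multiples of $k$.
\item If $P\neq 0,\infty$ and $m_4(P)>0$, then $m_4(P)=m_i(P)$ for some $i\leq 3$.
\end{itemize}
\end{rmk}

\section{Linear dependence over $K^q$}

In this section we find the power $q$ of $p$ attached to the representation, and study the remainders of the $m_i(P)$ modulo $q$.

Let $q\geq 1$ be the largest power of $p$ such that $u_1,u_2,u_3$ are linearly dependent over $K^q$. There is a largest one. Indeed, any two of the $u_i$ are independent over $K^p$, so a relation over $K^p$ is unique up to a scalar. If it were defined over every $K^q$, it would be defined over $F$, against Lemma \ref{basic}(1).

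We will use the following facts from \cite[Section 1]{SV86}. Consider a base point free linear system of degree $D$ on $\PP^1$ which defines a map $(1:x:y)$ to the plane, where $1,x,y$ are independent over $F$ and $x\notin K^p$. Let $0<j_1(P)<j_2(P)$ be the three multiplicities with which $P$ occurs in the divisors of the system. Let $\epsilon$ be the least $n\geq 2$ such that the Hasse derivative $\partial_x^{(n)}y$ is non-zero. Then $j_2(P)\geq\epsilon$ for all $P$, and the weights $w(P)=j_1(P)+j_2(P)-1-\epsilon\geq 0$ satisfy
\begin{equation}\label{sv}
\sum_Pw(P)\leq 3D-2(1+\epsilon).
\end{equation}

\begin{prop}\label{qlarge}
We have $q>k/3$. In particular, $q\geq p$.
\end{prop}

\begin{proof}
We apply \eqref{sv} with $x=u_1/u_3$ and $y=u_2/u_3$. The linear system contains the four divisors $\sum_Pm_i(P)P$, which are distinct.

If exactly one of the $m_i(P)$ is non-zero, say equal to $m$, then $j_2(P)\geq m$ and $w(P)\geq m-\epsilon$. If two are non-zero, say $m\leq m'$, then $j_1(P)\geq m$ and $j_2(P)\geq\max(m',m+1)$. In that case $w(P)\geq m+m'-2\epsilon$, and $w(P)\geq m+m'-\epsilon$ if $m=m'$. Let $n(P)$ be the number of $i\leq 3$ with $m_i(P)>0$. By Remark \ref{easy},
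$$
w(P)\geq\sum_{i=1}^4m_i(P)-\epsilon\, n(P)
$$
for $P\neq 0,\infty$, and the same holds at $0$ and $\infty$ with $n(P)+1$ in place of $n(P)$. Also $\sum_Pn(P)\leq 3D/k$. Therefore
$$
4D-3\epsilon D/k-2\epsilon\leq 3D-2-2\epsilon,
$$
which implies $\epsilon>k/3\geq 2$.

If $q=1$, then $1,x,y$ are independent over $K^p$, the field of constants of $d/dx$. So $d^2y/dx^2\neq 0$ and $\epsilon=2$, which we have just excluded. Hence $q>1$ and $y=A^q+B^qx$, where $A$ and $B$ are not both in $K^p$ by the maximality of $q$. Then
$$
\partial_x^{(q)}y=(dA/dx)^q+(dB/dx)^qx\neq 0,
$$
since $x\notin K^q$. We conclude that $q\geq\epsilon>k/3$.
\end{proof}

The $K^q$-span $W$ of $u_1,\ldots,u_4$ thus has dimension $2$, and any two of the $u_i$ form a basis. Write
$$
m_i(P)=q\,c_i(P)+r_i(P),\qquad 0\leq r_i(P)<q.
$$

Fix a point $P$ with uniformizer $\pi\in K$, and let $u$ be one of the $u_i$ of smallest order at $P$. The space $u^{-1}W$ contains $K^q$, and $K=\bigoplus_{0\leq j<q}K^q\pi^j$. Take an element of $u^{-1}W$ outside $K^q$, remove its component in $K^q$, and multiply by a suitable power of $\pi^q$. We obtain a basis $1,h$ of $u^{-1}W$ such that $\rho=\ord_Ph$ satisfies $0<\rho<q$. Put
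$$
u_i/u=\alpha_i^q+\beta_i^qh.
$$
Then $c_i(P)=\min(\ord_P\alpha_i,\ord_P\beta_i)$. Moreover $r_i(P)=0$ if $\ord_P\alpha_i\leq\ord_P\beta_i$, and $r_i(P)=\rho$ otherwise. For $i\neq j$ we have
\begin{equation}\label{wr}
u_i\,du_j-u_j\,du_i=u^2(\alpha_i\beta_j-\alpha_j\beta_i)^q\,dh,
\end{equation}
which is non-zero by Proposition \ref{reduced}(1). Define
$$
\kappa(P)=\ord_P(dh),\qquad e_{ij}(P)=\ord_P(\alpha_i\beta_j-\alpha_j\beta_i)-c_i(P)-c_j(P).
$$
Note that $\kappa(P)\geq\rho-1\geq 0$ and $e_{ij}(P)\geq 0$. Dividing \eqref{wr} by $u_iu_j$ we get
\begin{equation}\label{local}
\ord_P\left(\frac{du_j}{u_j}-\frac{du_i}{u_i}\right)=q\,e_{ij}(P)+\kappa(P)-r_i(P)-r_j(P).
\end{equation}
In particular, $e_{ij}(P)$ and $\kappa(P)$ vanish for all but finitely many $P$.

A non-zero differential on $\PP^1$ has degree $-2$. So, if $\{i,j,l,l'\}=\{1,2,3,4\}$,
\begin{equation}\label{global}
q\sum_P\big(e_{ij}(P)+e_{ll'}(P)\big)+4=\sum_P\Big(\sum_{n=1}^4r_n(P)-2\kappa(P)\Big).
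\end{equation}
Hence $e:=\sum_P(e_{ij}(P)+e_{ll'}(P))$ is the same for the three partitions of $\{1,2,3,4\}$ into pairs. Let $S$ be the set of points at which some $e_{ij}(P)$ is positive. Then
$$
\#S\leq 3e.
$$
We will say that $P$ is \emph{good} if $P\notin S\cup\{0,\infty\}$.

\begin{lemma}\label{good}
If $P\notin S$, then at most one of the $r_i(P)$ is non-zero, and at most one of the $c_i(P)$ is non-zero. If $P$ is good, then $m_4(P)=0$.
\end{lemma}

\begin{proof}
If $r_i(P)$ and $r_j(P)$ are both positive, then $\ord_P\alpha_i>c_i(P)$ and $\ord_P\alpha_j>c_j(P)$, so $e_{ij}(P)>0$. Suppose that $c_i(P)$ and $c_j(P)$ are both positive, and let $l,l'$ be the other two indices. Then $c_l(P)=c_{l'}(P)=0$ by Remark \ref{easy}. The four vectors $(\alpha_n,\beta_n)$ add up to zero, so $(\alpha_l,\beta_l)+(\alpha_{l'},\beta_{l'})$ vanishes at $P$, and $e_{ll'}(P)>0$. The last assertion follows from the first two and the third item of Remark \ref{easy}.
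\end{proof}

Let $X$ be the number of good points at which some $r_i(P)$ equals $1$, and $Y$ the number of good points at which some $c_i(P)$ equals $1$. Let $a$ and $b$ be the least positive integers such that
$$
k\mid aq+1,\qquad k\mid q+b.
$$
By ($\ast$) we have $a,b\geq 2$. Since $ab\equiv 1\pmod k$, it follows that
\begin{equation}\label{ab}
ab\geq k+1.
\end{equation}
For $i\leq 3$ the number $m_i(P)$ is a multiple of $k$, while $1$ and $q$ are not. Therefore
\begin{equation}\label{types}
r_i(P)=1\ \Longrightarrow\ c_i(P)\geq a,\qquad c_i(P)=1\ \Longrightarrow\ r_i(P)\geq b.
\end{equation}

\begin{prop}\label{low}
We have
\begin{align}
X&>(q-6)e,\label{I}\\
(2b-3)Y&\leq X+9e.\label{II}
\end{align}
\end{prop}

\begin{proof}
Suppose that exactly $n$ of the $r_i(P)$ are non-zero, so that $n\leq 2$. The contribution of $P$ to the right hand side of \eqref{global} is at most $n\rho-2(\rho-1)$. This is at most $0$ if $n=0$, equal to $2-\rho$ if $n=1$, and equal to $2$ if $n=2$. By Lemma \ref{good}, the last case only occurs in $S$. So the good points contribute at most $X$, the points of $S$ at most $6e$, and the remaining points among $0,\infty$ at most $2$. Thus $qe+4\leq X+6e+2$, which gives \eqref{I}.

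Now let
$$
\Lambda(P)=\sum_{i=1}^3\ord_P\left(\frac{du_i}{u_i}-\frac{du_4}{u_4}\right).
$$
Then $\sum_P\Lambda(P)=-6$, and $\Lambda(P)\geq -3$ everywhere, since logarithmic differentials have at most simple poles. Hence the sum of $\Lambda(P)$ over the good points is at most $-6+3(\#S+2)\leq 9e$. At a good point, \eqref{local} and Lemma \ref{good} give
$$
\Lambda(P)=3\kappa(P)-r_1(P)-r_2(P)-r_3(P).
$$
This is non-negative if all the $r_i(P)$ vanish, and is at least $2r_i(P)-3$ if $r_i(P)>0$. So it is at least $-1$ at the points counted by $X$, at least $2b-3$ at those counted by $Y$ by \eqref{types}, and non-negative at all other good points. This proves \eqref{II}.
\end{proof}

\section{Estimates for the coefficients of the relation}

We now turn to the quotients $c_i(P)$. By \eqref{wr}, there are $z_{ij}\in K^\times$, for $i\neq j$, such that
$$
u_i\,du_j-u_j\,du_i=z_{ij}^q\,(u_1\,du_2-u_2\,du_1).
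$$
At every point $P$, they agree with the determinants $\alpha_i\beta_j-\alpha_j\beta_i$ up to a common factor. Consequently $z_{ji}=-z_{ij}$,
\begin{equation}\label{plucker}
\sum_{j\neq i}z_{ij}=0,\qquad z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}=0,\qquad z_{23}^qu_1+z_{31}^qu_2+z_{12}^qu_3=0,
\end{equation}
and $\ord_Pz_{ij}-c_i(P)-c_j(P)-e_{ij}(P)$ does not depend on $i,j$.

At most one of the three quotients $z_{31}/z_{32}$, $z_{21}/z_{23}$, $z_{12}/z_{13}$ lies in $K^p$, since otherwise the last relation in \eqref{plucker} would be proportional to one over $K^{pq}$. The properties in Proposition \ref{reduced} and the numbers $X,Y,e$ are symmetric in $u_1,u_2,u_3$. After renumbering, we may therefore assume that the first two quotients are not in $K^p$. Let
$$
x=-\frac{z_{31}}{z_{34}},\qquad y=-\frac{z_{21}}{z_{24}},\qquad\text{so that}\qquad 1-x=-\frac{z_{32}}{z_{34}},\qquad 1-y=-\frac{z_{23}}{z_{24}}.
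$$
Then $x,y\notin K^p$, and at every good point
\begin{equation}\label{orders}
\ord_Px=\ord_Py=c_1(P),\qquad\ord_P(1-x)=c_2(P),\qquad\ord_P(1-y)=c_3(P).
\end{equation}
Denote by $C_i$ the sum of $c_i(P)$ over the good points. By \eqref{orders},
\begin{equation}\label{degrees}
C_1,C_2\leq\deg x,\qquad C_1,C_3\leq\deg y.
\end{equation}

\begin{prop}\label{high}
We have
\begin{equation}\label{III}
(a-2)X\leq 2Y+12e.
\end{equation}
\end{prop}

\begin{proof}
Let $Z_i$ be the number of good points with $c_i(P)>0$. By \eqref{abc} and \eqref{orders}, $\deg x\leq Z_1+Z_2+3e$ and $\deg y\leq Z_1+Z_3+3e$. Using \eqref{degrees} we obtain
$$
2(C_1-2Z_1)+(C_2-2Z_2)+(C_3-2Z_3)\leq 12e.
$$
The left hand side is the sum of the numbers $c_i(P)-2$, for $P$ good and $c_i(P)>0$, each taken once or twice. The points counted by $X$ contribute at least $a-2$ by \eqref{types}, those counted by $Y$ at least $-2$, and all others at least $0$.
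\end{proof}

This says nothing when $a=2$, that is, when $k$ divides $2q+1$. In that case we use the fact that $(dx)^2/(x(x-1))$ has no poles at the multiple zeros of $x$ and $x-1$. Auxiliary functions of this shape are familiar from Nevanlinna theory.

Recall that the height of a non-zero tuple $(g_i)$ of elements of $K$ is $\mathrm h(g_i)=-\sum_P\min_i\ord_Pg_i$. It is non-negative, and does not change if the tuple is multiplied by an element of $K^\times$. The height of a non-zero polynomial in $K[T]$ is that of its tuple of coefficients. By Gauss's lemma it is additive on products, so it bounds the degree of any root of the polynomial in $K$.

\begin{prop}\label{quadratic}
If $p$ is odd, then
\begin{equation}\label{IV}
aX\leq 5Y+42e.
\end{equation}
\end{prop}

\begin{proof}
Let
$$
\lambda=\frac yx=\frac{z_{12}z_{34}}{z_{13}z_{24}}.
$$
By \eqref{plucker}, $\lambda\neq 1$. Its order at $P$ is $e_{12}(P)+e_{34}(P)-e_{13}(P)-e_{24}(P)$, so $\deg\lambda\leq e$ and all its zeros and poles are in $S$. Denoting by a prime the derivative with respect to $t$, put
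$$
g_1=\frac{x'^2}{x(x-1)},\qquad g_2=\frac{y'^2}{y(y-1)},\qquad g_3=\left(\frac{\lambda'}{\lambda}\right)^2.
$$
Note that $g_1,g_2\neq 0$.

Each quadratic differential $g_j(dt)^2$ is a product of two logarithmic differentials, so it has order at least $-2$ everywhere. Let $P$ be good. Then $x$, $y$ and $g_3(dt)^2$ are regular at $P$. If $x$ or $x-1$ has a zero of order $c>0$ at $P$, then $g_1(dt)^2$ has order at least $c-2$ there, and otherwise it is regular. The same applies to $y$ and $g_2$. By \eqref{orders}, the only good points at which poles can occur are those counted by $Y$, and such poles are simple. Since $(dt)^2$ has degree $-4$,
$$
\mathrm h(g_1,g_2,g_3)\leq Y+2(\#S+2)-4\leq Y+6e,
$$
and therefore $\mathrm h(g_1,g_2,g_2/\lambda,g_3)\leq Y+7e$.

The quadratic form $H(U,V,Z)=(U-V)^2-2Z(U+V)+Z^2$ vanishes on all triples $(\xi^2,\eta^2,(\eta-\xi)^2)$. Taking $\xi=x'/x$ and $\eta=y'/y$, we see that $1/x$ is a root of
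$$
G(T)=H\big(g_1(1-T),\ g_2(1-T/\lambda),\ g_3\big).
$$
This polynomial is not zero. Indeed, the coefficient of $T^2$ is $(g_1-g_2/\lambda)^2$. If it vanishes, the coefficient of $T$ is $4g_1g_3$. If that vanishes too, then $g_3=0$ because $p$ is odd, and $G=(1-\lambda)^2g_1^2\neq 0$.

The coefficients of $G$ are quadratic forms in $g_1,g_2,g_2/\lambda,g_3$ with constant coefficients, so
$$
\deg x\leq \mathrm h(G)\leq 2Y+14e.
$$
Exchanging the roles of $x$ and $y$ gives the same bound for $\deg y$. Finally, by \eqref{types} and \eqref{degrees},
$$
aX+Y\leq C_1+C_2+C_3\leq 6Y+42e.\qedhere
$$
\end{proof}

\section{Exponents for which three powers suffice}

It only remains to compare the inequalities of the previous two sections.

\begin{thm}\label{main}
Let $k\geq 6$ be prime to $p$, and assume that $\max(p,k)\geq 60$. Then $v(p,k)=3$ if $k$ divides $p^n+1$ for some $n$, and $v(p,k)\geq 4$ otherwise.
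\end{thm}

\begin{proof}
Lemma \ref{basic}(1), whose proof does not use ($\ast$), shows that $v(p,k)\geq 3$. Suppose that $k$ divides $Q+1$, where $Q=p^n$, and pick $\theta\in F$ with $\theta^Q\neq\theta$. Then
$$
(t+\theta)^{Q+1}-\theta(t+1)^{Q+1}+(\theta-1)t^{Q+1}=(\theta^Q-\theta)t+\theta^{Q+1}-\theta
$$
is a sum of three $k$-th powers and has degree one, so $v(p,k)=3$.

For the converse we assume ($\ast$), and prove that $p<60$ and $k<60$. By \eqref{I}, any inequality of the form $X\leq\gamma e$ implies $e>0$ and
\begin{equation}\label{concl}
q<\gamma+6.
\end{equation}
Observe also that $p$ is odd if $a=2$, since otherwise $k\mid 2q+1$ would make $k$ semiprimitive. So \eqref{IV} is available when $a=2$.

\medskip
{\bf The bound for $p$.} By \eqref{ab} we have $ab\geq 7$. There are three possibilities.
\begin{itemize}
\item $a=2$. Then $b\geq 4$, so $5Y\leq X+9e$ by \eqref{II}, and \eqref{IV} gives $X\leq 51e$.
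\item $a\geq 3$ and $b\geq 3$. Then $3Y\leq X+9e$, and \eqref{III} gives $X\leq\frac 23X+18e$, that is, $X\leq 54e$.
\item $b=2$. Then $a\geq 4$ and $k\mid 2a-1$. If $a=4$, then $k=7$ and $q\equiv -2\pmod 7$, so $k\mid q^3+1$, contrary to ($\ast$). Hence $a\geq 5$. From $Y\leq X+9e$ and \eqref{III} we get $X\leq 30e$.
\end{itemize}
In all cases \eqref{concl} yields $q<60$, so $p<60$ by Proposition \ref{qlarge}.

\medskip
{\bf The bound for $k$.} Suppose that $k\geq 60$. Then $ab\geq 61$, so one of $a,b$ is at least $8$. By Proposition \ref{qlarge} the prime power $q$ exceeds $20$, so $q\geq 23$.
\begin{itemize}
\item $a\geq 8$. From $Y\leq X+9e$ and \eqref{III} we get $4X\leq 30e$, so $q<14$.
\item $a\geq 3$ and $b\geq 8$. From $13Y\leq X+9e$ and \eqref{III} we get $11X\leq 174e$, so $q<22$.
\item $a=2$. Then $b\geq 31$. From $59Y\leq X+9e$ and \eqref{IV} we get $113X\leq 2523e$, so $q<29$. But $k$ divides $2q+1$, so $q\geq 30$.
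\end{itemize}
Each case is contradictory, and therefore $k<60$.
\end{proof}

The lower bound in the theorem is attained for infinitely many exponents.

\begin{cor}
Let $p$ and $k$ be as in Theorem \ref{main}. If $k$ is not semiprimitive and divides $2Q+1$ or $Q+2$ for some power $Q$ of $p$, then $v(p,k)=4$. In particular, if $p\equiv 1\pmod 3$, then
$$
v(p,Q+2)=v(p,2Q+1)=4
$$
for every power $Q\geq 60$ of $p$.
\end{cor}

\begin{proof}
By Theorem \ref{main}, it suffices to write some polynomial of degree one as a linear combination of four $k$-th powers. Since $k$ is not semiprimitive, $p$ is odd.

If $k\mid 2Q+1$, then $Q\geq 3$ and there are four distinct $\theta_i\in F$ with $\theta_i^Q=\theta_i^{-1}$. By the Vandermonde determinant, we can choose $\gamma_i\in F$ such that $\sum_i\gamma_i\theta_i^j$ is $0$ for $j=-1,0,1$ and $1$ for $j=-2$. Then
$$
\sum_{i=1}^4\gamma_i(t+\theta_i)^{2Q+1}=\sum_{i=1}^4\gamma_i(t+\theta_i)(t^Q+\theta_i^{-1})^2=t.
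$$

If $k\mid Q+2$, then $Q\geq 5$ and there are four distinct $\theta_i\in F$ with $\theta_i^Q=\theta_i^2$. Choose $\gamma_i\in F$ such that $\sum_i\gamma_i\theta_i^j$ is $0$ for $j=0,1,2$ and $1$ for $j=3$. Then
$$
\sum_{i=1}^4\gamma_i(t+\theta_i)^{Q+2}=\sum_{i=1}^4\gamma_i(t+\theta_i)^2(t^Q+\theta_i^2)=2t+\sum_{i=1}^4\gamma_i\theta_i^4.
$$

Finally, if $p\equiv 1\pmod 3$, then $3$ divides both $Q+2$ and $2Q+1$ but no number $p^n+1$, so neither exponent is semiprimitive.
\end{proof}

\end{document}
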